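# Beyond sensitivity: time–space lower bounds for XOR functions in the random-query model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg, Sundaresan and Velusamy proved that a random-query program of length $T$ and width $2^S$ for $f(x\oplus y)$ must satisfy $T(S+\log T)=\Omega(n\cdot s(f))$, where $s$ is sensitivity. We replace sensitivity by fractional block sensitivity, proving $TS\ge n\cdot \mathrm{fbs}(f)^{1-o(1)}$ for every total or partial $f$. We also prove $TS=\Omega(n\prod_j s(f_j))$ for compositions $f=f_1\circ\dots\circ f_d$ of constant depth. This removes the $\log T$ from their theorem, and it raises the bound for an OR of Equalities from $n^{3/2}$ to the nearly optimal $n^2$. Finally, we remove all logarithmic factors from their degeneracy bound.

## 1. Introduction

A *random-query program* [RZ] is a layered branching program of length $T$ and width $2^S$, with $S\ge1$. On input $w$, it receives at each step a sample $(j,w_j)$, where $j$ is uniform and independent of the past. Its transitions may use fresh coins, and the program itself may be drawn from a distribution. It computes a function if it is correct with probability at least $2/3$ on every input in the domain.

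We write bits as $\pm1$. For a total or partial function $f$ on $\{\pm1\}^n$, its XOR function is $f^\oplus(x,y)=f(xy)$, where the product is coordinatewise.

Let $z^B$ be $z$ with the coordinates in $B$ negated. The block $B$ is *sensitive* at $z$ if $f(z)$ and $f(z^B)$ are defined and different. The sensitivity $s(f)$ is the largest number of sensitive singletons at one input. The *fractional block sensitivity* $\mathrm{fbs}(f)$ [Tal, GSS] is the largest total weight that can be placed on the sensitive blocks of one input, with nonnegative weights, so that each coordinate is covered by weight at most 1. It is at least the block sensitivity, which is at least $s(f)$ and can be superquadratic in $s(f)$ [OAI].

### Previous results

Raz and Zhan [RZ] proved a sensitivity lower bound for zero-error programs. For bounded error, Dinur [Din] proved $TS=\widetilde\Omega(n\cdot\mathrm{Inf}(g))$ for every total $g$, where $\mathrm{Inf}$ is total influence. To our knowledge, the best general bounds are those of Garg, Sundaresan and Velusamy [GSV]:

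- $T(S+\log T)=\Omega(n\cdot s(f))$ for $f^\oplus$. This is their main theorem.
- $TS=\widetilde\Omega(n\cdot \mathrm{dgn}(g))$ for every total $g$. Here $\mathrm{dgn}(g)$ is the largest minimum degree of a subgraph of the *sensitivity graph*, which joins neighbouring inputs with different values.

### New results

**Theorem 1.** For every total or partial $f$ on $n$ bits, every program computing $f^\oplus$ satisfies
$$TS\ \ge\ n\cdot\mathrm{fbs}(f)\cdot 2^{-O\left(\sqrt{\log(2+T/n)}\right)}.$$

The loss is constant when $T=O(n)$. In general we may assume $T\le n\cdot\mathrm{fbs}(f)$, so the theorem gives $TS\ge n\cdot\mathrm{fbs}(f)^{1-o(1)}$.

**Theorem 2.** Let $f=f_1\circ\dots\circ f_d$ be a block composition of total functions with $s(f_j)\ge2$, on $n$ bits in all. Every program computing $f^\oplus$ satisfies
$$TS=\Omega\Big(64^{-d}\,n\prod_{j=1}^d s(f_j)\Big).$$
In particular, $TS=\Omega(n\cdot s(f))$ for every total $f$.

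**Theorem 3.** Every program computing a total function $g$ on $n$ bits satisfies $TS=\Omega(n\cdot\mathrm{dgn}(g))$.

A nonconstant total function requires $T=\Omega(n)$, since a sensitive bit must be sampled. We use this freely. It also covers the case $s(f)=1$ of the last claim in Theorem 2.

### Examples

Suppose $f$ has $K$ disjoint sensitive blocks of size $b$. Identifying the variables within each block turns the bound of [GSV] into roughly $nK/b$. Theorem 1 has no loss in $b$.

1. **A total function with large blocks.** This is a variant of Rubinstein's function [Rub]. Arrange $n=k^4$ bits in $k^2$ rows, each made of $k$ blocks of length $k$. Accept if some row is $-1$ on one block and $+1$ elsewhere. Then $s(f)=\sqrt n$ and $\mathrm{fbs}(f)\ge n^{3/4}$. The lower bound rises from $n^{3/2}$ to $n^{7/4-o(1)}$.

2. **A partial function.** Split $[n]$ into $K\le n/2$ equal blocks. Decide whether $y=x$ or $y=x^B$ for one of these blocks $B$. The sensitivity is zero, while Theorem 1 gives $nK^{1-o(1)}$. Checking one pair per block, $\Theta(S)$ pairs at a time, achieves $TS=O(nK)$.

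3. **OR of Equalities.** Decide whether two $\sqrt n\times\sqrt n$ tables agree on some row. Here $s(f)=\mathrm{fbs}(f)=\sqrt n$, yet Theorem 2 gives $TS=\Omega(n^2)$. Reading $\Theta(S)$ pairs in each batch of $O(n\log n)$ samples achieves $O(n^2\log n)$.

### Method

Following [GSV], who build on [BGW], we pass samples through random gates. We charge each pair $(x_i,y_i)$ for the time that the memory stays correlated with its gates. The difficulty in Theorem 1 is that a block that is cheap at $z$ need not be cheap at nearby inputs, so we cannot flip it one coordinate at a time.

Instead we run the program on $z$ and $z^B$ side by side, and compare the joint laws of the memory and the hidden signs $x_i$. A repeated visit to a pair can flip its sign in one of the two laws. Forgetting the sign of a pair that will not be visited again brings the laws closer. We show that the forgetting pays for the flipping, up to a cost measured only at $z$. This handles a short window of time, and hypercontractivity lets us join many windows.

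## 2. Divergences

For nonnegative measures on a finite set, let
$$H^2(P,Q)=\sum_v\big(\sqrt{P_v}-\sqrt{Q_v}\big)^2,\qquad \Delta(P,Q)=\sum_v\frac{(P_v-Q_v)^2}{P_v+Q_v}.$$
Then $H^2\le\Delta\le2H^2$. Both are jointly convex, and neither increases under a common Markov kernel. Also, $H$ is a metric, and $\mathrm{TV}\le H$ for probability measures.

For a vector-valued function $\Theta$ of independent variables, write $\operatorname{Var}\Theta=\mathbb E\|\Theta-\mathbb E\Theta\|^2$. The Efron–Stein inequality says that $\operatorname{Var}\Theta\le\sum_i\mathbb E\|\Theta-\Theta_i\|^2$ whenever $\Theta_i$ does not depend on the $i$th variable. For a random probability vector $K$, convexity and comparison with an independent copy give
$$\mathbb E\,H^2(K,\mathbb EK)\le2\operatorname{Var}\sqrt K.\tag{1}$$

For probability vectors $P,Q$ and masses $\mu,\nu>0$,
$$\Delta(\mu P,\nu Q)-\frac{(\mu-\nu)^2}{\mu+\nu}
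=\frac{4\mu^2\nu^2}{(\mu+\nu)^2}\sum_v\frac{(P_v-Q_v)^2}{\mu P_v+\nu Q_v}
\le4\min(\mu,\nu)\,\Delta(P,Q).\tag{2}$$
The equality follows from $\frac{(a-b)^2}{a+b}=a+b-\frac{4ab}{a+b}$ and
$$(\mu+\nu)^2P_vQ_v=(\nu P_v+\mu Q_v)(\mu P_v+\nu Q_v)-\mu\nu(P_v-Q_v)^2.$$
If $\mu\nu=0$, the left side of (2) is zero.

The next lemma is known [Jay, FHQR]. We include a short proof.

**Lemma 4 (chain rule).** Let $P,Q$ be laws of a finite sequence, and let $P_j,Q_j$ be the conditional laws of entry $j$ given the prefix. Then $H^2(P,Q)\le8\,\mathbb E_P\sum_jH^2(P_j,Q_j)$.

*Proof.* Apply (2) at every prefix, with $\mu,\nu$ its probabilities under $P,Q$. The left sides telescope to $\Delta(P,Q)$. ∎

**Lemma 5 (forgetting pays for flipping).** Let $P,N$ be measures on $\Omega\times\{\pm1\}$. Write $P^{\rm f}$ for $P$ with the sign flipped, and $\bar P$ for its marginal on $\Omega$. Then
$$\Delta(P^{\rm f},N)-\Delta(P,N)\le5\big(\Delta(P,N)-\Delta(\bar P,\bar N)\big)+64H^2(N,N^{\rm f}).$$

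*Proof.* Every term is a sum over $\Omega$, so we may assume $P_\pm=\mu(1\pm\beta)/2$ and $N_\pm=\nu(1\pm\alpha)/2$, with $\mu,\nu>0$. By (2), $\Delta(P,N)-\Delta(\bar P,\bar N)$ equals
$$D(\alpha)=\frac{2\mu^2\nu^2}{(\mu+\nu)^2}(\alpha-\beta)^2W(\alpha),\qquad W(\alpha)=\sum_\pm\frac1{\mu(1\pm\beta)+\nu(1\pm\alpha)}.$$
We have $\Delta(P^{\rm f},N)=\Delta(P,N^{\rm f})$ and $H^2(N,N^{\rm f})\ge\nu\alpha^2$. So it suffices to show $D(-\alpha)\le6D(\alpha)+64\nu\alpha^2$.

If $|\alpha|>1/2$, then (2) gives $D(-\alpha)\le8\nu\le32\nu\alpha^2$. Otherwise $W(-\alpha)\le3W(\alpha)$ and $W(-\alpha)\le4/\nu$. The claim then follows from $(\alpha+\beta)^2\le2(\alpha-\beta)^2+8\alpha^2$. ∎

## 3. Windows and costs

Fix one program on inputs $(x,y)$, with fresh coins only. Let $\pi(z)$ be its acceptance probability on $(x,zx)$ for uniform $x$. The inequalities from which we deduce the theorems can all be averaged over a distribution of programs.

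### The machine

Choose $\ell\le2^{-10}$ and a large even $M$, and put
$$p=\ell/M,\qquad m=\lceil1000T/(n\ell)\rceil.$$
The machine runs for $m$ *windows*. A window has $M$ rounds of $n$ *slots*. The $i$th slot of a round belongs to pair $i$. It carries the sample for $x_i$ in odd rounds and the sample for $y_i$ in even rounds.

Each slot is a *candidate* independently with probability $p$. Each candidate is *delivered* according to an independent fair coin, called its gate. The machine feeds the first $T$ delivered samples to the program. Its state consists of the current layer and the node within that layer.

The expected number of deliveries is at least $500T$. By Chebyshev's inequality, there are fewer than $T$ with probability at most $0.008$. In an unending run, as $M\to\infty$, the first $T$ delivered indices converge in law to independent uniform indices. So for large $M$, the acceptance probabilities of the machine and the program differ by at most $0.01$ on every input.

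### Costs

For a quantity $a_t$ indexed by the times $0\le t\le nM$ in a window, write
$$\langle a_t\rangle=a_{nM}+\frac1M\sum_{j=0}^{M-1}a_{jn}.$$
Fix the input $(x,zx)$ and the state $u$ at the start of a window. Let $\mathbf K_t(C)$ be the law of the state after slot $t$, given that the candidate set is $C$. Let $C_i$ be the candidates of pair $i$, and define
$$\kappa_i^z(u,x)=\Big\langle\mathbb E_C\sum_{q\in C_i}H^2\big(\mathbf K_t(C),\mathbf K_t(C\setminus q)\big)\Big\rangle.$$
Let $\Pi^z_x$ be the law of the Markov chain $(u_0,\dots,u_m)$ of states at window boundaries. The costs of pair $i$ are
$$c_i(z,x)=\mathbb E_{\Pi^z_x}\sum_{j<m}\kappa_i^z(u_j,x),\qquad c_i(z)=\mathbb E_x\,c_i(z,x).$$

**Lemma 6.** For all $z,x$, we have $\sum_ic_i(z,x)\le26mS$.

*Proof.* Fix $u,C,t$. It suffices to show $\sum_{q\in C}H^2(\mathbf K_t(C),\mathbf K_t(C\setminus q))\le13S$. Only the $k$ candidates up to time $t$ contribute.

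Let $\epsilon\in\{\pm1\}^k$ be their gates, with $+1$ meaning delivery. Let $h$ be the number of deliveries, and let $V$ be the node label at time $t$. The state is a function of $(h,V)$, and $V$ takes at most $2^S$ values.

Put $\beta=\mathbb E[\epsilon\mid h,V]$. Deleting $q$ is the same as conditioning on $\epsilon_q=-1$, which multiplies the probability of $(h,V)$ by $1-\beta_q$. Since $|1-\sqrt{1-\beta_q}|\le|\beta_q|$, the sum is at most $\mathbb E\|\beta\|^2$.

Write $\beta=\bar\epsilon\mathbf 1+a$, where $\bar\epsilon$ is the average gate. Then $\sum_qa_q=0$, $|a_q|\le2$, and $\mathbb E\|\beta\|^2=1+\mathbb E\|a\|^2$. Fix a value $(h,v)$ and its vector $a$. Maclaurin's inequality gives
$$\mathbb E\big[e^{a\cdot\epsilon/8}\mid h\big]=\mathbb E\Big[\prod_{q:\epsilon_q=1}e^{a_q/4}\,\Big|\,h\Big]\le\Big(\frac1k\sum_qe^{a_q/4}\Big)^h\le e^{\|a\|^2/16}.$$
By Jensen's inequality, the left side is at least $\Pr[V=v\mid h]\,e^{\|a\|^2/8}$. Hence $\|a\|^2\le16\ln(1/\Pr[V=v\mid h])$. So $\mathbb E\|a\|^2\le16S\ln2\le12S$. ∎

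**Lemma 7.** For any vector-valued function $\Theta$ of the candidate set and any pair $i$,
$$\mathbb E\|\Theta(C)-\Theta(C\setminus C_i)\|^2\le4\,\mathbb E\sum_{q\in C_i}\|\Theta(C)-\Theta(C\setminus q)\|^2.$$

*Proof.* Delete the elements of $C_i$ from last to first, and let $v_0,v_1,\dots$ be the successive changes in $\Theta$. By Cauchy–Schwarz, $\|\sum_jv_j\|^2\le\sum_j2^{j+1}\|v_j\|^2$.

For nonempty $D$, the probability that $j$ deletions turn $C_i$ into $D$ is at most
$$\binom Mj\Big(\frac p{1-p}\Big)^j\Pr[C_i=D]\le(2\ell)^j\Pr[C_i=D].$$
Thus $\mathbb E\|v_j\|^2\le(2\ell)^j\,\mathbb E\|v_0\|^2$. Finally, $\sum_j2^{j+1}(2\ell)^j\le4$. ∎

Let $\Pi_x^{z,-i}$ be the chain with all candidates of pair $i$ suppressed. It does not depend on $x_i$. Convexity and Lemmas 4 and 7 give
$$H^2(\Pi^z_x,\Pi_x^{z,-i})\le32\,c_i(z,x).\tag{3}$$

**Proof of Theorem 3.** View a program for $g$ as a program on $(x,x)$ that ignores which half each sample comes from. Take $\ell=2^{-10}$, so $m=O(T/n)$.

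By (3) and the triangle inequality, every sensitive edge $\{x,x^i\}$ has $c_i(\mathbf1,x)+c_i(\mathbf1,x^i)=\Omega(1)$. Sum this over the edges of any subgraph of the sensitivity graph. By Lemma 6, the average degree of that subgraph is $O(mS)$. ∎

### Two tools

**Restriction to a block.** Fix $B\subseteq[n]$, the input outside $B$, and the starting state $u$. From now on, $C$ denotes only the candidates of pairs in $B$. We write $K_t(C,x)$ for the law of the state after slot $t$, with the other candidates averaged out. By convexity, for $i\in B$,
$$\Big\langle\mathbb E_C\sum_{q\in C_i}H^2\big(K_t(C,x),K_t(C\setminus q,x)\big)\Big\rangle\le\kappa_i^z(u,x).\tag{4}$$

**Stopping.** Let $e\ge0$ be a function on states and let $\eta>0$. *Stop* a chain at the first $j<m$ with $e(u_0)+\dots+e(u_j)>\eta$, if there is one, by replacing all later states with $\perp$. A hat denotes the stopped chain.

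Let $\Gamma,\Pi$ be chains with the same initial state and with transition laws $\Gamma(u),\Pi(u)$. Lemma 4 gives
$$H^2(\hat\Gamma,\hat\Pi)\le8\,\mathbb E_\Gamma\sum_{j<m:\ e(u_0)+\dots+e(u_j)\le\eta}H^2\big(\Gamma(u_j),\Pi(u_j)\big).\tag{5}$$
Splitting any event according to whether the chain stops gives
$$\mathrm{TV}(\Gamma,\Pi)\le\mathrm{TV}(\hat\Gamma,\hat\Pi)+\Gamma(\text{stop}).\tag{6}$$

## 4. Small subcubes and compositions

A decision tree that is nonconstant on a subcube queries some free coordinate at *every* point of that subcube. Costs behave in a similar way.

**Proposition 8.** Let $\ell=2^{-10}/b$, with $M$ sufficiently large. Let $Q\subseteq\{\pm1\}^n$ be a subcube whose set $B$ of free coordinates has size $b$. For each $i\in B$, choose any $z^{(i)}\in Q$. Then for all $z,z'\in Q$,
$$|\pi(z)-\pi(z')|\le0.1+O(b^3)\sum_{i\in B}c_i(z^{(i)}).$$

*Proof.* Fix $x_{-B}$. For a slot $q$ of a pair in $B$, let
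$$d_t(q)=H^2\big(K_t(\{q\},x),K_t(\emptyset,x)\big).$$
This depends on the input inside $B$ only through the value carried by $q$.

For $i\in B$ and $\xi=\pm1$, let $e_{i,\xi}(u)=p\sum_q\langle d_t(q)\rangle$. The sum is over the slots of pair $i$, whose values are determined by $z^{(i)}$ and $x_i=\xi$. Put $e=\sum_{i,\xi}e_{i,\xi}$. Since $\Pr[C=\{q\}]\ge p/2$, inequality (4) gives
$$e_{i,\xi}(u)\le2\kappa_i^{z^{(i)}}(u,x)\quad\text{whenever }x_i=\xi.\tag{7}$$

*One window.* Take any $z\in Q$ and any $x_B$. The definition of $e$ includes both values of every slot, so $p\sum_q\langle d_t(q)\rangle\le e(u)$, where the sum is now over all slots of $B$.

Except with probability $1/M$, the candidates $q_1<\dots<q_k$ lie in different rounds. In that case, let $t_j$ be the end of the round preceding $q_{j+1}$, and let $t_k=nM$. Delete the candidates from first to last. By data processing, deleting $q_j$ changes the final law by at most $d_{t_j}(q_j)$ in $H^2$. So
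$$H^2\big(K_{nM}(C,x),K_{nM}(\emptyset,x)\big)\le k\sum_jd_{t_j}(q_j).$$
Conditioned on one given slot being a candidate, $\mathbb Ek\le2$. Conditioned on two, $\mathbb Ek\le3$. Summing over the possible positions of $q_j$ and $q_{j+1}$ gives
$$H^2\big(\mathbb E_CK_{nM}(C,x),K_{nM}(\emptyset,x)\big)\le2p\sum_qd_{nM}(q)+3p^2b\sum_q\sum_{j<M}d_{jn}(q)+\frac2M\le2e(u)+\frac2M.$$

*All windows.* Let $\Gamma$ be the chain with all of $B$ suppressed. Stop with $\eta=(400b)^{-2}$, and take $M\ge2m/\eta$. By (5), for every $z\in Q$ and every $x_B$,
$$\mathrm{TV}(\hat\Gamma,\hat\Pi_x^z)\le5\sqrt\eta=\frac1{80b}.$$

If a chain stops, then one of the $2b$ functions $e_{i,\xi}$ has accumulated more than $\eta/(2b)$ by that time. Consider this event for a given $(i,\xi)$. By (7) and Markov's inequality, its probability under $\hat\Pi_x^{z^{(i)}}$ is at most $4b\,c_i(z^{(i)},x)/\eta$ whenever $x_i=\xi$. Its probability under $\hat\Gamma$ is larger by at most $1/(80b)$. Averaging over $x$ and summing over $(i,\xi)$,
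$$\mathbb E_{x_{-B}}\Gamma(\text{stop})\le\frac1{40}+\frac{8b}\eta\sum_{i\in B}c_i(z^{(i)}).$$
Apply (6) to both $\Pi_x^z$ and $\Pi_x^{z'}$, and add the simulation error $0.02$. ∎

**Proof of Theorem 2.** We use a recursive input distribution, in the spirit of information lower bounds for AND–OR trees [JKS]. Put $\Lambda=\prod_j(s(f_j)-1)$ and $b=2^d$.

We construct a random subcube $Q$ with free coordinates $i_1,\dots,i_b$, together with random points $z^{\gamma,k}\in Q\cap f^{-1}(\gamma)$ for $\gamma=\pm1$ and $k\le b$. They will have two properties:

- The law of $z^{\gamma,k}$ does not depend on $k$.
- Given $z^{\gamma,k}$, the index $i_k$ takes each value with probability at most $1/\Lambda$.

For $d=0$, where $f$ is a single variable, this is immediate. For the inductive step, write $f=f_1\circ g$. Let $w$ be an input to $f_1$ whose set $J$ of sensitive coordinates has size $s(f_1)$.

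Make an independent copy of the construction for each copy of $g$, and choose distinct $a,a'\in J$ uniformly. Define $Q$ by using the random subcubes in copies $a$ and $a'$, and fixing every other copy $h$ to its point $z^{w_h,1}$.

Consider the $k$th free coordinate of copy $a$. Its point has $z^{w_a,k}$ in copy $a$ and $z^{\pm w_{a'},1}$ in copy $a'$. The sign is chosen to make $f$ equal $\gamma$, which is possible because $a'\in J$. Free coordinates of copy $a'$ are treated symmetrically.

The first property follows by induction and symmetry. Given $(a,a')$, the law of the point just described does not depend on $a$. So given $a'$ and the point, $a$ is uniform on $J\setminus\{a'\}$. With the induction hypothesis, this proves the second property.

The function $f$ is nonconstant on $Q$. Proposition 8 and Lemma 6 therefore give
$$\Omega(b^{-3})\le\mathbb E\sum_kc_{i_k}(z^{1,k})\le26bmS/\Lambda.$$
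Since $m=O(bT/n)$ and $\Lambda\ge2^{-d}\prod_js(f_j)$, the theorem follows. ∎

## 5. A large block in one window

Fix $z$ and $z'=z^B$, the signs $x_{-B}$, and the starting state $u$. In Sections 5 and 6, $x$ stands for $x_B$ and is uniform unless stated otherwise.

Let $K_t(C,x)$ and $K'_t(C,x)$ be the laws of the state under $z$ and $z'$. We omit $t$ when $t=nM$. Put
$$R=\mathbb E_{C,x}K,\qquad e(u)=\mathbb E_xH^2(\mathbb E_CK,R)+\mathbb E_xH^2(\mathbb E_CK',R).\tag{8}$$

Let $A=\{i\in B:C_i\ne\emptyset\}$. For a vector-valued $\Theta(C,x)$, define
$$\mathcal E(\Theta)=\mathbb E\sum_{q\in C}\|\Theta(C,x)-\Theta(C\setminus q,x)\|^2.$$
Suppose $\Theta$ depends on $x$ only through $x_A$. Then $\Theta(C\setminus C_i,x)$ does not depend on $(C_i,x_i)$, so Lemma 7 and Efron–Stein give
$$\operatorname{Var}\Theta\le4\mathcal E(\Theta),\qquad\sum_{i\in B}\mathbb E\|\Theta(C,x)-\Theta(C,x^i)\|^2\le16\mathcal E(\Theta).\tag{9}$$

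The next lemma is the main step. Its bounds involve only the computation on $z$, and they do not depend on $|B|$.

**Lemma 9 (window lemma).**

(a) $H^2(\mathbb EK,\mathbb EK')=O\big(\ell\,\langle\mathcal E(\sqrt{K_t})\rangle\big)$.

(b) Let $\psi\in[0,1]$ be any function of $(A,x_A)$, and let $\Theta_t=\psi\sqrt{K_t}$. Then $e(u)=O(\zeta)$, where $\zeta=\mathbb E(1-\psi)^2+\langle\mathcal E(\Theta_t)\rangle$.

*Proof.*

**Step 1: two evolving measures.** Mark each slot of $B$ independently with probability $10p$. A pair $i\in A$ *dies* at its first marked slot after its last candidate, if there is one. Let $L_t\subseteq A$ be the pairs that have not died by time $t$.

For a slot $q$, let $\tau_q\in\{\pm1\}$ be the ratio of the values it carries under $z'$ and $z$. For $i\in A$, let $\gamma_t(i)=\tau_q$, where $q$ is the latest candidate of pair $i$ up to time $t$. If there is none yet, use its first candidate.

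For fixed candidates and marks, define two measures on pairs $(v,\xi)$, where $v$ is a state and $\xi\in\{\pm1\}^{L_t}$:
$$N_t(v,\xi)=\mathbb E_x\big[\psi^2K_t(C,x)(v)\,\mathbf 1\{x_i=\xi_i\ \forall i\in L_t\}\big],$$
$$P_t(v,\xi)=\mathbb E_x\big[K'_t(C,x)(v)\,\mathbf 1\{\gamma_t(i)x_i=\xi_i\ \forall i\in L_t\}\big].$$
Let the history $\mathcal H_t$ consist of $A$, the first candidate of each pair in $A$, and all candidates and deaths up to time $t$. It determines $N_t$ and $P_t$.

Call a candidate a *repeat* if it is not the first candidate of its pair. At a slot $t$ of pair $i$, the measures evolve as follows.

- If $i$ dies, then $\xi_i$ is marginalized out of both measures.
- If $t$ is a repeat, then $\xi_i$ is flipped in $P$ when $\gamma_t(i)\ne\gamma_{t-1}(i)$. After that, a common Markov kernel is applied to both measures.
- In every other case, a common Markov kernel is applied.

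The kernel at a candidate is common because, after the possible flip, the value carried by the slot is the same function of $\xi_i$ in both measures.

**Step 2: deaths pay for repeats.** Let slot $t$ belong to pair $i\in B$. Condition on the candidates of that pair before $t$, and suppose there is at least one. A repeat occurs at $t$ with probability $p$. The pair dies at $t$ with probability at least
$$10p(1-p)^M(1-10p)^M\ge5p.$$
Both events imply that the pair has not died earlier, and different pairs are independent. So given $\mathcal H_{t-1}$, a death at $t$ is at least five times as likely as a repeat.

Write $\Delta_t=\Delta(P_t,N_t)$. Lemma 5, applied to the coordinate $\xi_i$, now gives
$$\mathbb E[\Delta_t-\Delta_{t-1}]\le64\,\mathbb E\big[\mathbf 1\{t\text{ is a repeat}\}\,H^2(N_{t-1},N_{t-1}^{\rm f})\big].$$
Let $jn$ be the end of the round preceding $t$. No slot of pair $i$ lies strictly between $jn$ and $t$, so data processing gives
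$$H^2(N_{t-1},N^{\rm f}_{t-1})\le I_{i,j}:=\mathbb E_x\|\Theta_{jn}(C,x)-\Theta_{jn}(C,x^i)\|^2.$$
If pair $i$ has an earlier candidate, then whether $t\in C$ affects neither $A$ nor $I_{i,j}$. Hence $\mathbb E[\Delta_t-\Delta_{t-1}]\le64p\,\mathbb EI_{i,j}$.

Initially $\mathbb E\Delta_0\le2\mathbb E(1-\psi)^2$. Summing over slots and using (9),
$$\mathbb E\Delta_{nM}\le2\,\mathbb E(1-\psi)^2+1024\,\ell\,\langle\mathcal E(\Theta_t)\rangle.\tag{10}$$
Taking $\psi=1$ and marginalizing to the state proves (a).

**Step 3: comparison with $R$.** By (1) and (9),
$$\mathbb EH^2(K,R)\le2\operatorname{Var}\sqrt K\le4\,\mathbb E(1-\psi)^2+4\operatorname{Var}\Theta_{nM}=O(\zeta).$$
By convexity, this bounds the first term of $e(u)$.

Let $L=L_{nM}$, and let $U$ be uniform on $\{\pm1\}^L$. By data processing,
$$\mathbb EH^2(N_{nM},R\otimes U)\le\mathbb E\|\Theta_{nM}-\sqrt R\|^2=O(\zeta).$$
Together with (10), this gives $\mathbb EH^2(P_{nM},R\otimes U)=O(\zeta)$.

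Let the observation $\mathcal O_i$ consist of $C_i$, whether $i\in L$, and $x_i$ if $i\in L$. Write $\mathcal O=(\mathcal O_i)_{i\in B}$. The last bound says exactly that
$$\mathbb EH^2\big(\mathbb E[K'\mid\mathcal O],R\big)=O(\zeta).\tag{11}$$

**Step 4: recovering the forgotten signs.** We must replace $\mathcal O$ by $x$ in (11). This is a channel comparison in the spirit of Samorodnitsky [Sam]. For probability vectors, $H^2(P,R)=2-2\sum_v\sqrt{P_vR_v}$. So it suffices to prove, for every state $v$,
$$\mathbb E\sqrt{\mathbb E[K'(v)\mid x]}\ \ge\ \mathbb E\sqrt{\mathbb E[K'(v)\mid\mathcal O]}.$$
Replace $\mathcal O_i$ by $x_i$ one pair at a time, conditioning on what is observed for the other pairs. By independence, it suffices to prove the same inequality for one pair and any function $h(C_i,x_i)\ge0$ with $h(\emptyset,+1)=h(\emptyset,-1)=h_0$.

Normalize so that $\mathbb Eh=1$. Let $\alpha=\Pr[C_i\ne\emptyset]\le2^{-10}$, and write
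$$\mathbb E[h\mid C_i\ne\emptyset,\ x_i=\pm1]=h_1(1\pm\theta),\qquad\beta=\alpha h_1\theta.$$
The function $\rho(a)=\frac12(\sqrt{1+a}+\sqrt{1-a})$ satisfies $1-0.3a^2\le\rho(a)\le1-a^2/8$ on $[-1,1]$. The left side of the desired inequality is $\rho(\beta)\ge1-0.3\beta^2$.

Given $C_i$, the pair dies with probability at most $10\ell\le1/2$. By concavity, the right side is at most
$$Z=(1-\alpha)\sqrt{h_0}+\alpha\sqrt{h_1}\,\frac{1+\rho(\theta)}2.$$
Since $(1-\alpha)h_0+\alpha h_1=1$,
$$Z\le1-\frac\alpha2\big(\sqrt{h_1}-1\big)^2-\frac{\alpha\sqrt{h_1}\,\theta^2}{16}.$$

- If $h_1\le25$, then $\alpha h_1^{3/2}\le1/8$. The second subtracted term is then at least $\beta^2/2$.
- If $h_1>25$, the first subtracted term is at least $0.32\alpha h_1\ge0.32\beta^2$, because $|\beta|\le\alpha h_1\le1$.

In both cases $Z\le1-0.3\beta^2$. This bounds the second term of $e(u)$ and proves (b). ∎

## 6. Nearly uniform signs

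Lemma 9 measures cost under uniform $x$. In a long computation we control the cost only under the posterior law of $x$, which may vanish on some inputs. We choose $\psi$ to discard the partial views $x_A$ that the posterior underweights.

**Lemma 10.** Let $r\ge3$ be an integer and $\ell\le16^{-r}$. Let $\omega$ be a distribution on $\{\pm1\}^B$ within total variation $\delta=2^{-r-6}$ of uniform. Then
$$e(u)=O\Big(\mathbb E_{x\sim\omega}\sum_{i\in B}\kappa_i^z(u,x)+2^{-r^2}\Big).$$

*Proof.* Identify $\omega$ with its density relative to uniform, and put $g=\max(1-\omega,0)$. Then $\|g\|_2^2\le\delta$. Let $g_A$ and $\omega_A$ denote averages over the coordinates outside $A$. Define
$$G=(2g_A)^r,\qquad\psi=\max(1-G,0).$$
If $\psi>0$, then $\omega_A\ge1-g_A>1/2$. Thus $\psi^2\le2\omega_A$.

The triangle inequality and $\|\sqrt{K_t}\|=1$ give
$$\mathcal E(\psi\sqrt{K_t})\le2\,\mathbb E\Big[\psi^2\sum_{q\in C}H^2\big(K_t(C,x),K_t(C\setminus q,x)\big)\Big]+2\mathcal E(\psi).$$
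The inner sum depends on $x$ only through $x_A$. We may therefore replace $\psi^2$ by $2\omega$ and apply (4). Also, $1-\psi\le G$ and $\mathcal E(\psi)\le\mathcal E(G)$. By Lemma 9(b), it remains to prove
$$\|G\|_2^2+\mathcal E(G)\le4\cdot2^{-r^2}.\tag{12}$$

Put $Y_i=x_i\mathbf 1\{i\in A\}$. These variables are independent and symmetric, and each is nonzero with probability $\alpha\le9^{-r}$. In terms of the Fourier coefficients of $g$,
$$g_A=\sum_{U\subseteq B}\hat g(U)\prod_{i\in U}Y_i.$$
Since $\binom{2r}{2j}4^j\le9^r$, expanding shows that $\mathbb E(a+2bY_i)^{2r}\le(a^2+b^2)^r$ for real $a,b$. By Minkowski's inequality, if $h_0,h_1$ do not depend on $Y_i$, then
$$\|h_0+2Y_ih_1\|_{2r}^2\le\|h_0\|_{2r}^2+\|h_1\|_{2r}^2.$$
Induction on the variables, as in the usual proof of hypercontractivity [OD], shows that the degree-$k$ part $g^{(k)}$ of $g_A$ satisfies $\|g^{(k)}\|_{2r}\le2^{-k}\sqrt\delta$.

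Expand $g_A^r$ into terms $h=g^{(k_1)}\cdots g^{(k_r)}$, and write $D=\sum_jk_j$. Hölder's inequality gives $\|h\|_2\le2^{-D}\delta^{r/2}$. Deleting a candidate changes $Y$ only when it is the sole candidate of its pair. Therefore
$$\mathcal E(h)\le\sum_i\mathbb E\big(h-h|_{Y_i=0}\big)^2\le\frac2{1-\alpha}\sum_i\mathbb E\operatorname{Var}_{Y_i}h\le4D\|h\|_2^2.$$
The last step is the standard bound on the total influence of a degree-$D$ function on a product space [OD, Chapter 8].

Now $\sqrt{\mathcal E}$ is a seminorm, and $1+2\sqrt D\le2(3/2)^D$. Hence
$$\|G\|_2+\sqrt{\mathcal E(G)}\le2\cdot2^r\delta^{r/2}\sum_{k_1,\dots,k_r\ge0}(3/4)^{k_1+\dots+k_r}=2(8\sqrt\delta)^r=2\cdot2^{-r^2/2}.$$
This proves (12). ∎

## 7. Proof of Theorem 1

We show that the acceptance probability of any program has a small approximate fractional certificate at every point.

**Proposition 11.** For every program and every $z$, there are weights $w_i\ge0$ with
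$$\sum_iw_i\le\frac{TS}n\,2^{O\left(\sqrt{\log(2+T/n)}\right)}$$
such that $|\pi(z)-\pi(z^B)|\le0.1+\sum_{i\in B}w_i$ for every $B\subseteq[n]$.

*Proof.* It suffices to bound the difference by $0.1$ when $\sum_{i\in B}w_i\le1$. Put $z'=z^B$ and $\sigma=\sum_{i\in B}c_i(z)$. Let $\varepsilon>0$ be a sufficiently small absolute constant.

**Short programs.** Suppose $1000T/n\le2^{-10}$. Take $\ell=1000T/n$, so $m=1$, and set $w_i=\ell c_i(z)/\varepsilon$. Lemma 6 gives $\sum_iw_i=O(TS/n)$.

Average Lemma 9(a) over $x_{-B}$ and use (4). The laws of the final states under $z$ and $z'$ are at squared Hellinger distance $O(\ell\sigma)=O(\varepsilon)$, which suffices.

**Long programs.** Otherwise, take $\ell=16^{-r}$, so that $m\le2000\cdot16^rT/n$. Choose an integer $r\ge3$ with $r=O(\sqrt{\log(2+T/n)})$ and $m2^{-r^2}\le\varepsilon$. Set $w_i=4^rc_i(z)/\varepsilon$.

By Lemma 6, $\sum_iw_i=O(64^rTS/n)$, as required. Our assumption on $B$ is that $\sigma\le\varepsilon4^{-r}$.

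*The posterior stays nearly uniform.* Choose $x$ uniformly and run $\Pi_x^z$. Let $\omega_j$ be the law of $x_B$ given $x_{-B},u_0,\dots,u_j$. Let $\delta_j$ be its total variation distance from uniform. By convexity, $(\delta_j)$ is a submartingale. By (1), Efron–Stein and (3),
$$(\mathbb E\delta_m)^2=\big(\mathbb E_x\mathrm{TV}(\Pi^z_x,\mathbb E_{x_B}\Pi^z_x)\big)^2\le2\sum_{i\in B}\mathbb E_xH^2(\Pi_x^z,\Pi_x^{z,-i})\le64\sigma.$$
Doob's maximal inequality gives
$$\Pr\big[\max_j\delta_j>2^{-r-6}\big]=O(2^r\sqrt\sigma)=O(\sqrt\varepsilon).$$

*The chain rarely stops.* For each $x_{-B}$, use the function $e$ from (8), and stop with $\eta=10^{-4}$. Applying Lemma 10 with $\omega=\omega_j$ gives
$$\mathbb E\sum_{j<m}\mathbf 1\{\delta_j\le2^{-r-6}\}\,e(u_j)=O(\sigma+m2^{-r^2})=O(\varepsilon).$$
By Markov's inequality,
$$\mathbb E_x\Pi_x^z(\text{stop})=O(\sqrt\varepsilon+\varepsilon/\eta)\le0.04.$$

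*The stopped chains are close.* Fix $x_{-B}$, and let $\Gamma$ be the chain whose transition law from each state $u$ is the distribution $R$ in (8). This chain does not depend on $x_B$. So averaging (5) over $x_B$ gives
$$\mathbb E_{x_B}\big[H^2(\hat\Gamma,\hat\Pi_x^z)+H^2(\hat\Gamma,\hat\Pi_x^{z'})\big]\le8\eta.$$
Hence $\mathbb E_x\mathrm{TV}(\hat\Pi_x^z,\hat\Pi_x^{z'})\le4\sqrt\eta=0.04$. By (6), $\mathbb E_x\mathrm{TV}(\Pi_x^z,\Pi_x^{z'})\le0.08$. Adding the simulation error $0.02$ completes the proof. ∎

To deduce Theorem 1, take an input $z$ and block weights $\mu_B$ attaining $\mathrm{fbs}(f)$. Average Proposition 11 over the distribution of programs. Every sensitive block has $|\pi(z)-\pi(z^B)|\ge1/3$, and therefore $\sum_{i\in B}w_i\ge1/5$. So
$$\frac{\mathrm{fbs}(f)}5\le\sum_B\mu_B\sum_{i\in B}w_i\le\sum_iw_i\le\frac{TS}n\,2^{O\left(\sqrt{\log(2+T/n)}\right)}.\qquad\blacksquare$$

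## 8. Open questions

We do not know whether the subpolynomial loss in Theorem 1 is necessary. It enters only through Lemma 10. Theorems 1 and 2 also suggest that $TS=\widetilde\Omega(n\cdot R(f))$ for all XOR functions, where $R(f)$ is randomized query complexity. We do not prove this.
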